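\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{\mathcal{P}_p(H)}

\begin{document}

\title[A short proof of Wasserstein sewing]{A short proof of the stochastic sewing lemma on Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfonsi, Bally and Caramellino have proved that an approximation scheme acting on probability measures converges to a flow, at an explicit speed, when it admits a suitable family of couplings. We give a short proof of this result. The couplings are used on a single time step only, to get an inequality for the squared Wasserstein distance. Two arbitrary partitions are then compared by adding finer and finer uniform grids to both. This gives the flow and the speed of convergence together, at all real times.
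\end{abstract}
\maketitle

\parindent 0pt
\parskip 4pt

\section{Introduction}

The sewing lemma of Gubinelli~\cite{G} and of Feyel and de La Pradelle~\cite{FP} builds an additive function of time intervals from an almost additive one. Versions for flows were obtained by Bailleul~\cite{B}, by Brault and Lejay~\cite{BL} and, in general metric spaces, by Curry and Manchon~\cite{CM}. Alfonsi and Bally~\cite{AB} brought the method to flows of probability measures. These results ask for an error $o(h)$ on a time step of length $h$. L\^e~\cite{Le} showed that, for random variables, the centred part of the error may be as large as $h^{1/2+\beta}$ with $\beta>0$. Alfonsi, Bally and Caramellino~\cite{ABC} then carried this gain over to the Wasserstein space, and applied it to law-dependent equations with jumps.

Let us recall their result. One is given a Hilbert space $H$, an exponent $p\ge2$ and maps $\Theta_{s,t}:\PP\to\PP$, for instance the laws of a one step Euler scheme. Composing them along a partition $\pi$ of $[s,t]\subset[0,T]$ gives a map $\Theta^\pi_{s,t}$. If $\Theta_{s,t}$ and $\Theta_{r,t}\circ\Theta_{s,r}$ can be coupled as in Definition~\ref{def_sew} below, then there is a continuous flow $\theta$ of Lipschitz maps such that
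\[
W_p(\Theta^\pi_{s,t}(\mu),\theta_{s,t}(\mu))\le C(1+\|\mu\|_p)(t-s)^{1/2}|\pi|^\beta .
\]
This is the content of Theorems 2.9 and 2.10 of~\cite{ABC} (we follow the numbering of the arXiv version). The proof given there chains the couplings along a partition and applies the Burkholder--Davis--Gundy inequality. The flow is built at dyadic times, and then extended by continuity with the help of a coarsening procedure. The speed of convergence requires a second procedure, which refines partitions with dyadic points, and a further lemma to pass to general partitions.

The aim of this paper is to prove both theorems without these constructions. The proof rests on two observations. The first one is that the couplings imply, with $h=t-s$, the local estimate
\begin{equation}\label{intro_local}
W_p^2(\Theta_{s,t}(\mu),\Theta_{r,t}\circ\Theta_{s,r}(\nu))\le(1+bh)W_p^2(\mu,\nu)+b(1+\|\mu\|_p+\|\nu\|_p)^2h^{1+2\beta}.
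\end{equation}
For the \emph{square} of the distance the error is $o(h)$, so it can be summed along a partition with no further use of probability. This compares $\pi$ with any partition having at most one more point in each interval. The second observation is that, for uniform grids $G_k$ of step $\delta2^{-k}$ with $\delta\ge|\pi|,|\pi'|$, every link of the chain
\begin{equation}\label{intro_chain}
\pi\ \subset\ \pi\cup G_0\ \subset\ \pi\cup G_1\ \subset\ \cdots\ \subset\ \pi\cup G_n\ \subset\ \pi\cup\pi'\cup G_n
\end{equation}
is a refinement of this kind, once $n$ is large. The last partition is symmetric in $\pi$ and $\pi'$. Hence one geometric series bounds the distance between any two schemes, and the theorem follows by completeness.

Several ingredients come from earlier work. The framework and the idea of adding at most one point per interval are those of~\cite{ABC}. The martingale inequality behind~\eqref{intro_local} expresses the $2$-smoothness of $L^p$; see Pinelis~\cite{P}, Rio~\cite{R} and Ricard and Xu~\cite{RX}. The recursion on squared errors is that of Milstein's mean-square convergence theorem~\cite[Chapter 1]{MT}. Alfonsi, Bally and Kohatsu-Higa~\cite{ABK} take a contractive analogue of~\eqref{intro_local}, for $W_p^p$ and two families on the same grid, as a hypothesis to approximate invariant measures. Getting the flow from a Cauchy estimate on arbitrary partitions is the classical route, followed for instance in~\cite{CM}, and the chain~\eqref{intro_chain} plays the role that the dyadic decompositions of partitions play in Yaskov~\cite{Y} and L\^e~\cite{Le}. Our contribution is the reduction of the hypotheses of~\cite{ABC} to~\eqref{intro_local}, together with the use of~\eqref{intro_chain}. No result of~\cite{ABC} and no other sewing lemma is invoked.

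Section~\ref{Sec_local} sets the framework, proves the local estimates and sums them along a partition. Section~\ref{Sec_flow} compares arbitrary partitions and deduces the main result, Theorem~\ref{main}. The martingale inequality is proved in the appendix.

\section{Local estimates and sewing on the Wasserstein space}\label{Sec_local}

Let $H$ be a separable Hilbert space and let $p\ge2$. We write $\|X\|_p=\E[|X|_H^p]^{1/p}$ for a random variable $X$ in $H$, and $\|\mu\|_p=\|X\|_p$ if $\mu=\mathcal L(X)$ is its law. The set $\PP$ of Borel probability measures with $\|\mu\|_p<\infty$ carries the distance
\[
W_p(\mu,\nu)=\inf\{\|X^1-X^2\|_p:\ \mathcal L(X^1)=\mu,\ \mathcal L(X^2)=\nu\}.
\]
This infimum is attained by some joint law, and $(\PP,W_p)$ is a complete metric space \cite[Theorems 4.1 and 6.18]{V}. The map $\mu\mapsto\|\mu\|_p=W_p(\mu,\delta_0)$ is continuous.

We are given maps $\Theta_{s,t}:\PP\to\PP$, $0\le s\le t$, with $\Theta_{t,t}=\mathrm{Id}$. A partition of $[s,t]$ is a finite set $\pi=\{s=t_0<\dots<t_N=t\}$. Its mesh and its scheme are
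\[
|\pi|=\max_{0\le i<N}(t_{i+1}-t_i),\qquad
\Theta^\pi_{s,t}=\Theta_{t_{N-1},t_N}\circ\dots\circ\Theta_{t_0,t_1}.
\]

\subsection{Coupling operators and one step estimates}

We first state the hypotheses of~\cite{ABC}. They involve a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\P)$ with the following property.
\begin{itemize}
\item[\textbf{A}] \textbf{[Atomless]} Some $\mathcal F_0$-measurable random variable is uniform on $[0,1]$.
\end{itemize}
Every Borel probability measure on the Polish space $H\times H$ is then the law of an $\mathcal F_0$-measurable random variable. Let $L^p_s(H)$ be the space of $\mathcal F_s$-measurable $X:\Omega\to H$ with $\|X\|_p<\infty$. For $0\le s\le r\le t$, consider operators
\[
\mathcal X_{s,r,t}=(\mathcal X^1_{s,r,t},\mathcal X^2_{s,r,t}):L^p_s(H)\times L^p_s(H)\to L^p_t(H)\times L^p_t(H).
\]
Given $X=(X^1,X^2)$ and $\ell\in\{1,2\}$, we drop $s,r,t,X$ from the notation and put
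\[
\mathcal E^\ell=\mathcal X^\ell_{s,r,t}(X)-X^\ell,\qquad
\widehat{\mathcal E}^\ell=\E[\mathcal E^\ell|\mathcal F_s],\qquad
\widetilde{\mathcal E}^\ell=\mathcal E^\ell-\widehat{\mathcal E}^\ell,\qquad h=t-s.
\]
The three conditions below are required for all $s\le r\le t$ and all $X$, with fixed constants $L_{sew},C_{sew},\beta>0$.
\begin{itemize}
\item[\textbf{R}] \textbf{[Representation]} The law of $\mathcal X^1_{s,r,t}(X)$ is $\Theta_{s,t}(\mathcal L(X^1))$, and the law of $\mathcal X^2_{s,r,t}(X)$ is $\Theta_{r,t}\circ\Theta_{s,r}(\mathcal L(X^2))$.
\item[\textbf{G}] \textbf{[Growth]} With $B_1=L_{sew}(1+\|X^1\|_p)$,
\[
\|\widehat{\mathcal E}^1\|_p\le hB_1,\qquad \|\widetilde{\mathcal E}^1\|_p\le h^{1/2}B_1.
\]
\item[\textbf{S}$(\beta)$] \textbf{[Sewing]} With $B_2=C_{sew}\big(\|X^1-X^2\|_p+(1+\|X^1\|_p+\|X^2\|_p)h^\beta\big)$,
\[
\|\widehat{\mathcal E}^2-\widehat{\mathcal E}^1\|_p\le hB_2,\qquad
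\|\widetilde{\mathcal E}^2-\widetilde{\mathcal E}^1\|_p\le h^{1/2}B_2.
\]
\end{itemize}

\begin{definition}\label{def_sew}
The family $\Theta$ has the $\beta$-sewing property if there are a filtered probability space satisfying \textbf{A} and operators $\mathcal X_{s,r,t}$ satisfying \textbf{R}, \textbf{G} and \textbf{S}$(\beta)$.
\end{definition}

From now on we assume this property. We fix a horizon $T>0$ and set
\[
a=1+2(p+T)L_{sew}^2,\qquad b=1+2(p+T)C_{sew}^2 .
\]
Our only probabilistic tool is the following known inequality, which is Pythagoras' theorem when $p=2$. Its proof is recalled in Appendix~\ref{App}.

\begin{lemma}\label{smooth}
Let $Y\in L^p_s(H)$, and let $M$ satisfy $\|M\|_p<\infty$ and $\E[M|\mathcal F_s]=0$. Then
\[
\|Y+M\|_p^2\le\|Y\|_p^2+(p-1)\|M\|_p^2 .
\]
\end{lemma}

\begin{proposition}\label{local}
Let $0\le s\le r\le t\le T$, $h=t-s$ and $\mu,\nu\in\PP$. Then
\begin{align}
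W_p(\Theta_{s,t}(\mu),\mu)&\le L_{sew}(1+\|\mu\|_p)(h+h^{1/2}),\label{loc_cont}\\
1+\|\Theta_{s,t}(\mu)\|_p^2&\le(1+ah)(1+\|\mu\|_p^2),\label{loc_growth}\\
W_p^2(\Theta_{s,t}(\mu),\Theta_{r,t}\circ\Theta_{s,r}(\nu))&\le(1+bh)W_p^2(\mu,\nu)\notag\\
&\qquad+b(1+\|\mu\|_p+\|\nu\|_p)^2h^{1+2\beta}.\label{loc_sew}
\end{align}
\end{proposition}

\textbf{Proof.} By \textbf{A}, we can choose $X^1,X^2\in L^p_s(H)$ with laws $\mu,\nu$ and with $\|X^1-X^2\|_p=W_p(\mu,\nu)$. By \textbf{R}, the left side of~\eqref{loc_cont} is at most $\|\mathcal E^1\|_p$, so~\eqref{loc_cont} follows from \textbf{G}.

Suppose that $Y,\widehat Z\in L^p_s(H)$, $\E[\widetilde Z|\mathcal F_s]=0$, $\|\widehat Z\|_p\le hB$ and $\|\widetilde Z\|_p\le h^{1/2}B$. Lemma~\ref{smooth} and the inequality $2B\|Y\|_p\le\|Y\|_p^2+B^2$ give
\begin{equation}\label{increment}
\|Y+\widehat Z+\widetilde Z\|_p^2\le(\|Y\|_p+hB)^2+(p-1)hB^2\le(1+h)\|Y\|_p^2+(p+T)hB^2 .
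\end{equation}
We use this twice. With $(Y,\widehat Z,\widetilde Z)=(X^1,\widehat{\mathcal E}^1,\widetilde{\mathcal E}^1)$, the left side of~\eqref{increment} equals $\|\Theta_{s,t}(\mu)\|_p^2$, and $B_1^2\le2L_{sew}^2(1+\|\mu\|_p^2)$. This gives~\eqref{loc_growth}. With
\[
(Y,\widehat Z,\widetilde Z)=(X^2-X^1,\ \widehat{\mathcal E}^2-\widehat{\mathcal E}^1,\ \widetilde{\mathcal E}^2-\widetilde{\mathcal E}^1),
\]
the left side of~\eqref{increment} is at least the left side of~\eqref{loc_sew}, by \textbf{R}, and
\[
B_2^2\le2C_{sew}^2\big(W_p^2(\mu,\nu)+(1+\|\mu\|_p+\|\nu\|_p)^2h^{2\beta}\big).
\]
This gives~\eqref{loc_sew}. $\square$

No random variable appears in the rest of the argument.

\subsection{Simple subpartitions}

As in~\cite{ABC}, a partition $\pi'\supset\pi$ of the same interval is called a \emph{simple subpartition} of $\pi=\{t_0<\dots<t_N\}$ if it has at most one point in each open interval $(t_i,t_{i+1})$. The case $\pi'=\pi$ is allowed. Summing the local estimates gives the following form of Lemmas 2.4 and 2.6 of~\cite{ABC}, with the constants
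\[
A_T=\sqrt2\,e^{aT/2},\qquad K_T=\sqrt b\,e^{bT/2}A_T .
\]

\begin{lemma}\label{simple}
Let $\pi$ be a partition of $[s,t]\subset[0,T]$, let $\pi'$ be a simple subpartition of $\pi$, and let $\mu,\nu\in\PP$. Then
\begin{align}
1+\|\Theta^\pi_{s,t}(\mu)\|_p&\le A_T(1+\|\mu\|_p),\label{moment}\\
W_p(\Theta^\pi_{s,t}(\mu),\Theta^{\pi'}_{s,t}(\nu))&\le e^{b(t-s)/2}W_p(\mu,\nu)\notag\\
&\qquad+K_T(2+\|\mu\|_p+\|\nu\|_p)(t-s)^{1/2}|\pi|^\beta.\label{sew}
\end{align}
\end{lemma}

\textbf{Proof.} Iterating~\eqref{loc_growth} gives $1+\|\Theta^\pi_{s,t}(\mu)\|_p^2\le e^{aT}(1+\|\mu\|_p^2)$. Since $1+x^2\le(1+x)^2\le2(1+x^2)$ for $x\ge0$, we get~\eqref{moment}.

Let $\mu_i$ and $\nu_i$ be the values at time $t_i\in\pi$ of the schemes along $\pi$ and $\pi'$, started from $\mu$ and $\nu$. By~\eqref{moment},
\[
1+\|\mu_i\|_p+\|\nu_i\|_p\le m:=A_T(2+\|\mu\|_p+\|\nu\|_p).
\]
Apply~\eqref{loc_sew} on $[t_i,t_{i+1}]$, taking for $r$ the point of $\pi'$ in $(t_i,t_{i+1})$, or $r=t_i$ if there is none. The numbers $w_i=e^{-b(t_i-s)}W_p^2(\mu_i,\nu_i)$ then satisfy
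\[
w_{i+1}\le w_i+bm^2|\pi|^{2\beta}(t_{i+1}-t_i).
\]
Thus $w_N\le W_p^2(\mu,\nu)+bm^2|\pi|^{2\beta}(t-s)$, and~\eqref{sew} follows by taking square roots. $\square$

\section{Construction of the flow and speed of convergence}\label{Sec_flow}

\subsection{Comparison of two arbitrary partitions}

The error in~\eqref{sew} depends on the mesh of $\pi$, however few points are added. To join two partitions we therefore need a chain of simple subpartitions whose meshes decrease geometrically. Uniform grids provide one. We set
\[
C'_T=\frac{8K_T}{1-2^{-\beta}} .
\]

\begin{proposition}\label{cauchy}
For all partitions $\pi,\pi'$ of $[s,t]\subset[0,T]$ and all $\mu\in\PP$,
\begin{equation}\label{cauchy_est}
W_p(\Theta^\pi_{s,t}(\mu),\Theta^{\pi'}_{s,t}(\mu))\le C'_T(1+\|\mu\|_p)(t-s)^{1/2}\max(|\pi|,|\pi'|)^\beta .
\end{equation}
\end{proposition}

\textbf{Proof.} For partitions $\sigma,\sigma'$ of $[s,t]$, write
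\[
d(\sigma,\sigma')=W_p(\Theta^\sigma_{s,t}(\mu),\Theta^{\sigma'}_{s,t}(\mu)),\qquad
\Gamma=2K_T(1+\|\mu\|_p)(t-s)^{1/2}.
\]
Call a set $S\subset[s,t]$ $\varepsilon$-separated if its distinct points are at distance at least $\varepsilon$. An open interval of length at most $\varepsilon$ contains at most one point of such a set. Therefore, by~\eqref{sew} with $\nu=\mu$,
\begin{equation}\label{add}
d(\sigma,\sigma\cup S)\le\Gamma\varepsilon^\beta\qquad\text{if $|\sigma|\le\varepsilon$ and $S$ is $\varepsilon$-separated.}
\end{equation}

Let $\delta=\max(|\pi|,|\pi'|)$, $\delta_k=2^{-k}\delta$ and $G_k=\delta_k\Z\cap[s,t]$, so that $G_k\subset G_{k+1}$ and $|\pi\cup G_k|\le\delta_k$. Choose $n$ so large that the finite set $\pi\cup\pi'$ is $\delta_n$-separated, and put $\pi^*=\pi\cup\pi'\cup G_n$. We apply~\eqref{add} to each link of the chain~\eqref{intro_chain}:
\begin{align*}
d(\pi,\pi\cup G_0)&\le\Gamma\delta^\beta,&&\text{as $G_0$ is $\delta$-separated,}\\
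d(\pi\cup G_k,\pi\cup G_{k+1})&\le\Gamma\delta_k^\beta,&&\text{as $G_{k+1}\setminus G_k$ is $\delta_k$-separated,}\\
d(\pi\cup G_n,\pi^*)&\le\Gamma\delta_n^\beta,&&\text{as $\pi\cup\pi'$ is $\delta_n$-separated.}
\end{align*}
By the triangle inequality,
\[
d(\pi,\pi^*)\le\Gamma\delta^\beta\Big(1+\sum_{k=0}^n2^{-k\beta}\Big)\le\frac{2\Gamma\delta^\beta}{1-2^{-\beta}} .
\]
The same bound holds for $d(\pi',\pi^*)$, and the sum of the two is~\eqref{cauchy_est}. $\square$

\subsection{The flow $\theta$}

The next theorem contains Theorems 2.9 and 2.10 of~\cite{ABC}. In that paper the flow is obtained from the dyadic schemes $\Theta^n_{s,t}$, which are defined as follows. Let $s_n=2^{-n}\lfloor2^ns\rfloor$ and $t_n=2^{-n}\lfloor2^nt\rfloor$. Then $\Theta^n_{s,t}$ is the scheme along $2^{-n}\Z\cap[s_n,t_n]$, or the identity if $s_n=t_n$.

\begin{theorem}\label{main}
Assume that $\Theta$ has the $\beta$-sewing property. Then the limit
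\[
\theta_{s,t}(\mu)=\lim_{|\pi|\to0}\Theta^\pi_{s,t}(\mu)
\]
exists in $(\PP,W_p)$ for all $0\le s<t$ and $\mu\in\PP$. With $\theta_{t,t}=\mathrm{Id}$, it defines a flow: $\theta_{s,t}=\theta_{r,t}\circ\theta_{s,r}$ for $s\le r\le t$. For $T>0$, $0\le s\le t\le T$ and $\mu,\nu\in\PP$, the following properties hold.
\begin{itemize}
\item Speed of convergence. For every partition $\pi$ of $[s,t]$,
\begin{equation}\label{speed}
W_p(\Theta^\pi_{s,t}(\mu),\theta_{s,t}(\mu))\le C'_T(1+\|\mu\|_p)(t-s)^{1/2}|\pi|^\beta .
\end{equation}
In particular, $W_p(\Theta_{s,t}(\mu),\theta_{s,t}(\mu))\le C'_T(1+\|\mu\|_p)(t-s)^{1/2+\beta}$.
\item Linear growth and Lipschitz property.
\begin{align}
1+\|\theta_{s,t}(\mu)\|_p&\le A_T(1+\|\mu\|_p),\label{growth}\\
W_p(\theta_{s,t}(\mu),\theta_{s,t}(\nu))&\le e^{b(t-s)/2}W_p(\mu,\nu).\label{lip}
\end{align}
\item Continuity in time. For $0\le s'\le t'\le T$,
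\begin{equation}\label{holder}
W_p(\theta_{s,t}(\mu),\theta_{s',t'}(\mu))\le C''_T(1+\|\mu\|_p)\big(|s-s'|^{1/2}+|t-t'|^{1/2}\big).
\end{equation}
\item Dyadic approximation. $W_p(\Theta^n_{s,t}(\mu),\theta_{s,t}(\mu))\to0$ as $n\to\infty$.
\end{itemize}
Here $A_T$ depends only on $T,p,L_{sew}$, the constant $b$ only on $T,p,C_{sew}$, and $C'_T,C''_T$ only on $T,p,L_{sew},C_{sew},\beta$.
\end{theorem}

\textbf{Proof. Step 1 [the limit].} By Proposition~\ref{cauchy} and completeness, $\Theta^\pi_{s,t}(\mu)$ converges as $|\pi|\to0$. Letting $|\pi'|\to0$ in~\eqref{cauchy_est} gives~\eqref{speed}, and the particular case is $\pi=\{s,t\}$. Letting $|\pi|\to0$ in~\eqref{moment}, and in~\eqref{sew} with $\pi'=\pi$, gives~\eqref{growth} and~\eqref{lip}.

\textbf{Step 2 [flow property].} Let $s<r<t$, the other cases being trivial. Take partitions $\pi_n$ of $[s,r]$ and $\sigma_n$ of $[r,t]$ whose meshes go to $0$. Then $\mu_n=\Theta^{\pi_n}_{s,r}(\mu)$ converges to $\bar\mu=\theta_{s,r}(\mu)$, so~\eqref{sew} yields
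\[
W_p(\Theta^{\sigma_n}_{r,t}(\mu_n),\Theta^{\sigma_n}_{r,t}(\bar\mu))\to0 .
\]
The first measure is $\Theta^{\pi_n\cup\sigma_n}_{s,t}(\mu)$ and tends to $\theta_{s,t}(\mu)$. The second one tends to $\theta_{r,t}(\bar\mu)$. Hence these limits are equal.

\textbf{Step 3 [continuity and dyadic schemes].} Put $D_T=C'_TT^\beta+L_{sew}(1+T^{1/2})$. By~\eqref{loc_cont} and the particular case of~\eqref{speed},
\begin{equation}\label{small}
W_p(\theta_{u,v}(\rho),\rho)\le D_T(1+\|\rho\|_p)(v-u)^{1/2},\qquad0\le u\le v\le T,\ \rho\in\PP .
\end{equation}
To prove~\eqref{holder} we may assume $s\le s'$. We have $\theta_{s,t\vee t'}=\theta_{t\wedge t',t\vee t'}\circ\theta_{s,t\wedge t'}$ and $\theta_{s,t'}=\theta_{s',t'}\circ\theta_{s,s'}$. Combining~\eqref{small} with~\eqref{growth} and with~\eqref{lip} respectively, we get
\begin{align*}
W_p(\theta_{s,t}(\mu),\theta_{s,t'}(\mu))&\le A_TD_T(1+\|\mu\|_p)|t-t'|^{1/2},\\
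W_p(\theta_{s,t'}(\mu),\theta_{s',t'}(\mu))&\le e^{bT/2}D_T(1+\|\mu\|_p)|s-s'|^{1/2}.
\end{align*}
This is~\eqref{holder} with $C''_T=D_T\max(A_T,e^{bT/2})$. Finally, \eqref{speed} on $[s_n,t_n]$ and~\eqref{holder} give
\[
W_p(\Theta^n_{s,t}(\mu),\theta_{s,t}(\mu))\le(1+\|\mu\|_p)\big(C'_TT^{1/2}2^{-n\beta}+2C''_T2^{-n/2}\big)\to0 .\qquad\square
\]

\begin{remark}
The last item shows that $\theta$ is the flow of~\cite{ABC}. The theorems there also assume a condition \textbf{C}, namely $W_p(\Theta_{s,t}(\mu),\mu)\le(1+\|\mu\|_p)\varphi(t-s)$ with $\varphi(0+)=0$. By~\eqref{loc_cont}, it holds automatically. The uniform continuity proved in~\cite{ABC} is~\eqref{holder} with $\sqrt u+\varphi(u)$ in place of $\sqrt u$. The factor $1+\|\mu\|_p$ appears there too, and it cannot be removed, as one sees by taking for $\Theta_{s,t}$ the push-forward by $x\mapsto e^{-(t-s)}x$.
\end{remark}

\begin{remark}
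After Proposition~\ref{local} we have used only the estimates \eqref{loc_cont}--\eqref{loc_sew} and completeness. Theorem~\ref{main} therefore holds for any family of maps of a complete metric space which satisfies these three estimates, with $\|\mu\|_p$ replaced by the distance to a base point.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{smooth}}\label{App}

If $Y=0$ almost surely, the claim holds because $p-1\ge1$. Otherwise, let $f(u)=\E[|Y+uM|_H^p]$ for $u\in\R$. The conditional Jensen inequality gives $f(u)\ge f(0)>0$.

For $y,x\in H$, the function $u\mapsto|y+ux|_H^p$ is of class $C^2$, since $p\ge2$. With $z=y+ux$, its first derivative is $p|z|_H^{p-2}\langle z,x\rangle$ and its second derivative is
\[
p|z|_H^{p-2}|x|_H^2+p(p-2)|z|_H^{p-4}\langle z,x\rangle^2\le p(p-1)|z|_H^{p-2}|x|_H^2,
\]
where the second term is read as $0$ when $z=0$. For bounded $u$, both derivatives are bounded in absolute value by a multiple of $(|y|_H+|x|_H)^p$. Thus $f$ is $C^2$ by dominated convergence, $f'(0)=0$ because $0$ is a minimum, and H\"older's inequality gives
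\[
f''\le p(p-1)f^{1-2/p}\|M\|_p^2 .
\]
Let $g=f^{2/p}$, that is $g(u)=\|Y+uM\|_p^2$. Then $g'(0)=0$ and, as $2/p\le1$,
\[
g''=\frac2pf^{2/p-1}f''+\frac2p\Big(\frac2p-1\Big)f^{2/p-2}(f')^2\le2(p-1)\|M\|_p^2 .
\]
Taylor's formula gives $g(1)\le g(0)+(p-1)\|M\|_p^2$. $\square$

\end{document}
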